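\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fq}{\mathfrak q}\nc{\fh}{\mathfrak h}
\nc{\fn}{\mathfrak n}\nc{\fl}{\mathfrak l}\nc{\fsq}{\mathfrak{sq}}
\nc{\cF}{\mathcal F}\nc{\cM}{\mathcal M}\nc{\cU}{\mathcal U}
\nc{\eps}{\varepsilon}\nc{\bp}{\mathbf p}\nc{\be}{\mathbf e}
\nc{\Fin}{\operatorname{\mathcal{F}\!\mathit{in}}}
\nc{\Hom}{\operatorname{Hom}}\nc{\Ext}{\operatorname{Ext}}
\nc{\uHom}{\underline{\operatorname{Hom}}}
\nc{\uExt}{\underline{\operatorname{Ext}}}
\nc{\ext}{\operatorname{ext}}\nc{\wt}{\operatorname{wt}}
\nc{\ch}{\operatorname{ch}}\nc{\DS}{\operatorname{DS}}
\nc{\Soc}{\operatorname{Soc}}\nc{\Rad}{\operatorname{Rad}}
\nc{\Ker}{\operatorname{Ker}}\nc{\pari}{\operatorname{par}}
\nc{\gt}{{>}}\nc{\lt}{{<}}\nc{\cx}{{\times}}\nc{\co}{{\circ}}
\swapnumbers
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
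\newtheorem{cor}[subsubsection]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\setcounter{section}{-1}

\title[Extension graphs of integral blocks]
{On extension graphs of the integral blocks of the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute $\Ext^1$ between all simple finite-dimensional $\fq_m$-modules with
integral weights, for every $m$. The answer is a criterion in terms of arch
diagrams, and it includes the parity of each extension. Previously only a
necessary condition was known in general. The same method shows that the
Duflo--Serganova functor takes every simple finite-dimensional $\fq_m$-module to
a semisimple module, which answers a question of Gorelik and Sherman.
\end{abstract}

\maketitle

\section{Introduction}
Let $\fg=\fq_m$ be the queer Lie superalgebra and let $\Fin(\fg)$ be the category
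of finite-dimensional $\fg$-modules that are semisimple over $\fg_{\bar0}$, with
even morphisms. Up to the parity change $\Pi$, the simple objects are the highest
weight modules $L(\lambda)$. Following Gorelik~\cite{G}, put
$$\ext(\lambda;\nu):=\begin{cases}
\dim\Ext^1(L(\lambda),L(\nu)) & \text{if } L(\nu)\cong\Pi L(\nu),\\
\dim\Ext^1(L(\lambda),L(\nu)\oplus\Pi L(\nu)) & \text{otherwise.}\end{cases}$$
For $\lambda\neq\nu$ these numbers count the edges of the $\ext$-graph, which is
the $\Ext^1$-graph modulo $\Pi$ with the loops removed.

Theorem A of~\cite{G} determines the $\ext$-graph for $\mathfrak{gl}(m|n)$, for
$\mathfrak{osp}(M|2n)$ and for the half-integral weights of $\fq_m$; the
half-integral blocks were described in~\cite{BD2}. The only other atypical weights
of $\fq_m$ are the integral ones. For these, Corollary 4.6.5 of~\cite{G} gives the
bound $\ext(\lambda;\nu)\leq2$ and a necessary condition for non-vanishing. The
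condition is shown to be sufficient when the symbols $\times$ in the larger weight
avoid certain positions near zero, and it is not sufficient in general.
Self-extensions were found in~\cite{GrS}. To our knowledge, the $\Ext^1$-graph of
the principal block was known only for $m\leq3$, by~\cite{MM} and~\cite{GrS};
see~\cite{G}, 4.8. In this paper we determine it for all $m$ and all integral blocks.

We use the diagrams of~\cite{GSh}, which are recalled in Section~\ref{sdiag}.
Let $z(\nu)$ be the number of zero coordinates of $\nu$. In the diagram of $\nu$
each pair of coordinates $a,-a$ with $a>0$ gives a symbol $\times$ at the position
$a$, joined by an {\em arch} to an empty position $b>a$. The zero coordinates give
{\em half-arches}, which go from zero to empty positions $c_1<\ldots<c_{z(\nu)}$.
A {\em move} $\nu\to\lambda$ is one of the following operations:
\begin{itemize}
\item[(I)] for an arch $(a,b)$, replace the coordinates $a,-a$ by $b,-b$;
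\item[(II)] for $1\leq j<z(\nu)$, replace two zero coordinates by $c_j,-c_j$.
\end{itemize}
A move of type (I) is {\em exceptional} if $(a,b)$ lies under a half-arch and under
no arch. All other moves are {\em regular}.

\medskip
{\em Theorem A. Let $\lambda\neq\nu$ be integral dominant weights of $\fq_m$. Then
$\ext(\lambda;\nu)=1$ if one of these weights is obtained from the other by a
regular move, and $\ext(\lambda;\nu)=0$ otherwise.}
\medskip

If $m-z(\lambda)$ is odd, all simple modules in the block of $L(\lambda)$ are
$\Pi$-invariant, and Theorem A together with~\cite{GrS} gives the $\Ext^1$-graph.
The other blocks are covered by the next theorem.

\medskip
{\em Theorem B. Consider the integral dominant weights $\lambda$ with $m-z(\lambda)$
even, and fix the gradings of the modules $L(\lambda)$ as in~\ref{grading}. Up to
applying $\Pi$ to both arguments, the non-zero groups $\Ext^1$ between simple
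modules are the following, and each is one-dimensional:
$$\begin{array}{lll}
\Ext^1(L(\lambda),\Pi L(\nu)), & \Ext^1(L(\nu),\Pi L(\lambda)) &
 \text{for }\nu\to\lambda\text{ regular of type (I)};\\
\Ext^1(L(\lambda),\Pi L(\nu)), & \Ext^1(L(\nu),L(\lambda)) &
 \text{for }\nu\to\lambda\text{ of type (II)};\\
\Ext^1(L(\lambda),\Pi L(\lambda)) & & \text{for } z(\lambda)>0.
\end{array}$$}

The last line is due to Grantcharov and Serganova~\cite{GrS}.

One motivation of~\cite{G} is the semisimplicity of $\DS_x(L)$, where $\DS_x$ is the
Duflo--Serganova functor and $L$ is simple. For $\mathfrak{gl}(m|n)$ and
$\mathfrak{osp}(M|2n)$ it was proved in~\cite{HW} and~\cite{GH}. For $\fq_m$ it is
shown in~\cite{G},\cite{GSh} that the indecomposable summands of $\DS_x(L)$ are
isotypical. Semisimplicity is obtained in~\cite{GSh} when the highest weight has no
zero coordinates, and when $x$ has rank one and $[x,x]=0$. The general case is left
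open in~\cite{GSh}, 1.6.2.

\medskip
{\em Theorem C. Let $x\in\fg_{\bar1}$ be such that $[x,x]$ is semisimple. Then
$\DS_x(L)$ is semisimple for every simple finite-dimensional $\fq_m$-module $L$.}

\subsection{Remark}
Set $\theta:=\eps_1-\eps_m$. By Theorem A, the neighbours of $0$ in the $\ext$-graph
are $\theta,2\theta,\ldots,(m-1)\theta$. For $m=3$ the move $\theta\to2\theta$ is
exceptional, and we recover the graph
$$\theta\ \text{---}\ 0\ \text{---}\ 2\theta\ \text{---}\ 3\theta\ \text{---}\ \ldots$$
of~\cite{GrS}. For $m=4$ write $(i,j)$ for the weight $(j,i,-i,-j)$. The regular
moves in the principal block are
$$\begin{array}{ll}
(0,0)\to(0,1),\ (0,2),\ (0,3); & (0,1)\to(1,3);\qquad (0,2)\to(1,2);\\
(0,j)\to(1,j),\ (0,j+1) & \text{for } j\geq3;\\
(i,i+1)\to(i,i+2),\ (i+1,i+3) & \text{for } i\geq1;\\
(i,j)\to(i+1,j),\ (i,j+1) & \text{for } 1\leq i<j-1.
\end{array}$$
This graph contains a pentagon. The same happens in every integral block of
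atypicality at least two, so the bipartitions constructed in~\cite{G} do not extend
to these blocks (see~\ref{pentagon}).

\subsection{Methods}
The arguments of~\cite{G}, like those of~\cite{MS} and~\cite{GrS}, are based on
geometric induction. We use instead the translation functors $E_i,F_i$
of~\cite{Br},\cite{BK}. Our main input is Brundan's character formula~\cite{Br};
the proofs of Theorems A and B do not depend on the results of~\cite{G}.

If $\lambda$ has an arch of minimal length, then $L(\lambda)$ appears in the socle
and the cosocle of a translate $X$ of a simple module. If $\nu$ does not have this
arch, we read $\ext(\nu;\lambda)$ off the middle part of $X$. If it does, we show
that the arch can be removed from both weights without changing $\ext$. This step
uses a nilpotent endomorphism $y$ of $F_i$ which maps $X$ onto its socle. For $F_0$
the same endomorphism detects self-extensions and is compatible with $\DS_x$; this
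gives Theorem C.

Several ingredients are borrowed. Computing $\Ext^1$ from translates of simple
modules is a classical technique of Kazhdan--Lusztig theory, and the calculus of
arches is modelled on the one for $\mathfrak{gl}(m|n)$ in~\cite{BS},\cite{MS}. The
socles of translates of simple $\fq_m$-modules were studied in~\cite{Br},\cite{BK};
we rederive what we need. The endomorphism $y$ comes from the action of Nazarov's
affine Sergeev algebra~\cite{N} constructed in~\cite{HKS}, and we use it in the
spirit of~\cite{CR}. The splitting of $F_i$ in~\ref{split} is taken
from~\cite{BD1}. The invariant used to fix the gradings is close to the
$\fh$-supercharacters of~\cite{GSS}.

\subsection{Content of the paper}
Section~\ref{sfacts} treats the translation functors and the endomorphism $y$.
Section~\ref{sdiag} contains the combinatorics. In Section~\ref{smult} we find the
composition factors of translates of simple modules. Theorems A, B and C are proved
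in Sections~\ref{sext}, \ref{spar} and~\ref{sds} respectively.

\subsection{Index of definitions and notation}
We work over $\mathbb C$ and use the sign rule for operators on tensor products.
The symbol $\equiv$ denotes congruence modulo $2$. The multiplicity $[N:L]$ counts
both $L$ and $\Pi L$, and $N$ is {\em $L$-isotypical} if it has no other composition
factors. We put $\uHom(M,N):=\Hom(M,N\oplus\Pi N)$ and define $\uExt^1$ likewise.
Numbered references are to the arXiv versions.

\begin{center}
\begin{tabular}{ll}
$V$, $P$, $H_r$, $C_\lambda$, $d(\lambda)$, $\Lambda$, $\wt$, $\cF_\gamma$ & \ref{notat}\\
$E_i$, $F_i$, $\beta_i$ & \ref{transl}\\
$\Omega$, $y$, $F_i^{\pm}$ & \ref{Omega}\\
$c_j(\lambda)$, $(\nu)_a^b$, $\|\lambda\|$ & \ref{diagrams}\\
$\sigma_i$, $i$-free, $i$-arch, $\lambda'$, $\lambda''$, reduced pair & \ref{small}\\
$\mu^\flat$ & \ref{flat}\\
$X^+$, $Y_i(\lambda)$ & \ref{heart}\\
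$L^+(\lambda)$, $\pari(\lambda;\nu)$ & \ref{grading}
\end{tabular}
\end{center}

\section{Useful facts about translation functors}\label{sfacts}

\subsection{Notation}\label{notat}
Let $V$ be the superspace with even basis vectors $v_1,\ldots,v_m$ and odd basis
vectors $\bar v_1,\ldots,\bar v_m$. The algebra $\fg$ is spanned by the operators
$$e_{jk}:\ v_k\mapsto v_j,\ \bar v_k\mapsto\bar v_j,\qquad
f_{jk}:\ v_k\mapsto\bar v_j,\ \bar v_k\mapsto v_j,$$
which kill the other basis vectors. It supercommutes with the odd operator
$P: v_j\mapsto\bar v_j,\ \bar v_j\mapsto-v_j$. Put $H_r:=f_{rr}$, so that
$H_r^2=e_{rr}$. The Cartan subalgebra $\fh$ is spanned by the $e_{rr},H_r$, and $\fn$
is spanned by the $e_{jk},f_{jk}$ with $j<k$. Vectors killed by $\fn$ are called
{\em singular}.

The highest weight space $C_\lambda$ of $L(\lambda)$ is a simple $\fh$-module of
dimension $2^{\lceil (m-z(\lambda))/2\rceil}$, on which $H_r$ acts by zero if
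$\lambda_r=0$. The number $d(\lambda):=\dim\uHom(L(\lambda),L(\lambda))$ is $2$ if
$m-z(\lambda)$ is odd and $1$ otherwise. One has
$$\dim\uExt^1(L(\lambda),L(\nu))=d(\nu)\ext(\lambda;\nu).$$

Let $\Lambda$ be the set of integral dominant weights. These are the weakly
decreasing $\lambda\in\mathbb Z^m$ in which only $0$ may be repeated. Take independent
symbols $\delta_1,\delta_2,\ldots$, set $\delta_0:=0$, $\delta_{-a}:=-\delta_a$, and
put $\wt\lambda:=\sum_r\delta_{\lambda_r}$. Two weights in $\Lambda$ have the same
central character if and only if they have the same $\wt$, see~\cite{S}. Hence the
subcategory of modules with integral weights in $\Fin(\fg)$ is the direct sum of
the Serre subcategories $\cF_\gamma$ generated by $L(\lambda),\Pi L(\lambda)$ with
$\wt\lambda=\gamma$. The parity of $z(\lambda)$, and so $d(\lambda)$, depends only
on $\wt\lambda$.

\subsubsection{Duality}\label{duality}
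Let $M^\#$ be the dual $M^*$ twisted by the automorphism
$e_{jk}\mapsto-e_{kj}$, $f_{jk}\mapsto\sqrt{-1}f_{kj}$. The functor $\#$ is exact and
contravariant, and it preserves characters and tensor products. Thus $L(\lambda)^\#$
is $L(\lambda)$ or $\Pi L(\lambda)$, and $\ext(\lambda;\nu)=\ext(\nu;\lambda)$.

\begin{lem}\label{ss}
An $L(\mu)$-isotypical module $N\in\Fin(\fg)$ is semisimple provided that
$H_rN_\mu=0$ for each $r$ with $\mu_r=0$.
\end{lem}
\begin{proof}
The algebra $\fh$ acts on $N_\mu$ through a non-degenerate Clifford algebra, hence
semisimply. A simple $\fh$-submodule of $N_\mu$ generates a highest weight module.
The radical of this module is isotypical and has no vectors of weight $\mu$, so it
is zero. It remains to note that $N_\mu$ generates $N$.
\end{proof}

\subsubsection{Self-extensions}\label{self}
By the lemma, $\ext(\nu;\nu)=0$ if $z(\nu)=0$. For $z(\nu)>0$, Theorem 4.1
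of~\cite{GrS} states that $\Ext^1(L(\nu),\Pi L(\nu))$ is one-dimensional and that
$\ext(\nu;\nu)=1$. Let $U$ be the $(1|1)$-dimensional module on which $e_{jk}$ acts by
zero and $f_{jk}$ acts by $\delta_{jk}\xi$, where $\xi\neq0$ is odd and $\xi^2=0$.
If $\nu_r=0$, then $H_r$ does not kill the $\nu$-weight space of $U\otimes L(\nu)$.
Therefore $U\otimes L(\nu)$ is, up to $\Pi$, the only non-split $L(\nu)$-isotypical
module of length two.

\subsection{Translation functors}\label{transl}
For $i\geq0$ set $\beta_i:=\delta_{i+1}-\delta_i$. Note that
$\wt(\lambda+\eps_r)=\wt\lambda+\beta_i$ exactly when $\lambda_r\in\{i,-i-1\}$.
For $M\in\cF_\gamma$ let $F_iM$ be the component of $M\otimes V$ in
$\cF_{\gamma+\beta_i}$, and let $E_iM$ be the component of $M\otimes V^*$ in
$\cF_{\gamma-\beta_i}$. The functors $E_i,F_i$ are exact and biadjoint, and
$E_iM\cong(F_iM^*)^*$. Since $L(\lambda)\otimes V$ is a quotient of a module filtered
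by Verma modules with the highest weights $\lambda+\eps_r$, one has
$M\otimes V=\bigoplus_iF_iM$. The $\beta_i$ are linearly independent, so $F_i^2M$ is
the whole component of $M\otimes V\otimes V$ in $\cF_{\gamma+2\beta_i}$.

\subsection{The operator $\Omega$}\label{Omega}
The odd tensor
$$\Omega:=\sum_{j,k}(e_{jk}\otimes f_{kj}-f_{jk}\otimes e_{kj})$$
is $\fg$-invariant. It defines an odd endomorphism of $M\otimes V$ which is natural in
$M$, preserves each $F_iM$ and anticommutes with $P=1\otimes P$. We define an
endomorphism $y$ of the functor $F_i$ by
$$y:=\Omega\ \text{ for } i=0,\qquad y:=\Omega^2-i(i+1)\ \text{ for } i>0.$$

On $M\otimes V\otimes V$ let $\Omega_1$ and $\Omega_2$ be the operators $\Omega$ for the
modules $M$ and $M\otimes V$. Let $P_1,P_2$ be the two copies of $P$, let $s$ be the
flip of $V\otimes V$, and put $\pi:=P_2-P_1$. The operators
$\Omega_1,\Omega_2,P_1,P_2$ pairwise anticommute, and $\pi^2=-2$. Evaluation on
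the basis shows that $\Omega$ acts on $V\otimes V$ as $\pi s$. Hence
$\Omega_2=s\Omega_1s+\pi s$. Since $s\pi s=-\pi$, we get (cf.~\cite{HKS})
\begin{equation}\label{hecke}
\Omega_1s=s\Omega_2+\pi,\qquad
\Omega_1^2s=s\Omega_2^2+(\Omega_1-\Omega_2)\pi.
\end{equation}

\begin{lem}\label{sing}
Let $W\neq0$ be the space of singular vectors of weight $\mu$ in $L(\eta)\otimes V$.
Then $\mu=\eta+\eps_r$ for some $r$. The projection
$W\to C_\eta\otimes V_{\eps_r}$ is an injective $\fh$-homomorphism. It commutes with
$P$ and transforms $\Omega$ into $aB-A$, where
$$a:=\eta_r,\qquad A:=H_r\otimes1,\qquad B:=1\otimes H_r.$$
\end{lem}
\begin{proof}
Write $0\neq w\in W$ as $\sum_jw_j$ with
$w_j\in L(\eta)_{\mu-\eps_j}\otimes V_{\eps_j}$, and let $r$ be maximal with
$w_r\neq0$. Then $(\fn\otimes1)w_r=0$, so $\mu-\eps_r=\eta$. In particular $r$ does
not depend on $w$, and the projection is injective.

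For $j<r$ and $g\in\{e_{jr},f_{jr}\}$ the equation $gw=0$ gives
$(g\otimes1)w_j=-(1\otimes g)w_r$. Therefore
$$(e_{jr}\otimes f_{rj})w_j=-Bw_r=(f_{jr}\otimes e_{rj})w_j.$$
These terms cancel in $(\Omega w)_r$, and what remains is $(aB-A)w_r$.
\end{proof}

\begin{cor}\label{ysoc}
If $M$ is semisimple, then $y$ kills $\Soc F_iM$. For any $M$ the operator $y$ is
nilpotent on $F_iM$.
\end{cor}
\begin{proof}
Let $L$ be a simple submodule of $F_iL(\eta)$. Its highest weight is $\eta+\eps_r$
with $a=\eta_r\in\{i,-i-1\}$. We check that $y$ kills its highest weight space.
One has $A^2=a$, $B^2=1$ and $AB=-BA$, so $(aB-A)^2=i(i+1)$. This settles the case
$i>0$. If $a=0$, then $aB-A=0$. If $a=-1$, then $aB-A=-(A+B)$ is the action of $-H_r$,
which kills the highest weight space of $L$. This proves the first claim. The second
follows from Fitting's lemma for simple $M$, and from exactness in general.
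\end{proof}

\subsubsection{}\label{split}
For $i>0$ the even endomorphism $\Omega P$ of $F_i$ satisfies $(\Omega P)^2=\Omega^2$
and anticommutes with $P$. Its generalized eigenspaces for the eigenvalues
$\pm\sqrt{i(i+1)}$ give a decomposition $F_i=F_i^+\oplus F_i^-$ with
$F_i^-M\cong\Pi F_i^+M$.

\begin{lem}\label{yimage}
Let $M\in\cF_\gamma$ be semisimple, $X:=F_iM$ and $S:=\Soc X$. Assume that $F_iL$ is
non-zero and semisimple for each simple $L\subset S$. Then $S\subset yX$.
\end{lem}
\begin{proof}
By~\ref{transl}, $F_iX=F_i^2M$ is stable under $s$. Let $y_1,y_2$ be the operators $y$
on $F_iX$ built from $\Omega_1,\Omega_2$. By~(\ref{hecke}),
$$y_1s=sy_2+D,\qquad\text{where }
D:=\begin{cases}\pi&\text{for } i=0,\\(\Omega_1-\Omega_2)\pi&\text{for } i>0.\end{cases}$$
The submodule $K:=F_iS$ is semisimple and is stable under
$\Omega_1,\Omega_2,P_1,P_2$. Corollary~\ref{ysoc}, applied to $M$ and to $S$, gives
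$y_1K=y_2K=0$. Thus $D^2$ acts on $K$ by $-2$ if $i=0$ and by $4i(i+1)$ if $i>0$.
Consequently
$$K=DK=y_1sK\subset F_i(yX).$$
So $F_i$ kills $S/(S\cap yX)$, and this quotient is zero by the assumption.
\end{proof}

\section{Weight diagrams, arches and moves}\label{sdiag}

\subsection{Diagrams}\label{diagrams}
The diagram of $\lambda\in\Lambda$ has one symbol at each position $a=1,2,\ldots$.
The symbol is $\times$ if both $a$ and $-a$ are coordinates of $\lambda$, it is $>$
if only $a$ is, $<$ if only $-a$ is, and $\circ$ if neither is. The diagram and
$m$ determine $\lambda$. The {\em core symbols} $>,<$ record $\wt\lambda$.

Going from right to left, join each $\times$ to the nearest unused $\circ$ on its
right. The resulting pairs $(a,b)$ are the {\em arches}. This is the usual matching
of brackets, with $\times$ opening and $\circ$ closing. The unused symbols $\circ$
occupy positions $c_1(\lambda)<c_2(\lambda)<\ldots$. The first $z(\lambda)$ of them
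are joined to zero by {\em half-arches}. An arch $(a,b)$ lies {\em under} an arch
$(a',b')$ if $a'<a<b<b'$, and under the half-arch ending at $c_j$ if $b<c_j$.
(In~\cite{G} the half-arches are grouped in pairs into three-legged arches, with one
wobbly arch left over if $z(\lambda)$ is odd.)

For $a\geq0$ let $(\nu)_a^b$ be the weight obtained from $\nu$ by replacing the
coordinates $a,-a$ by $b,-b$ and reordering. The moves are $\nu\to(\nu)_a^b$ for an
arch $(a,b)$ of $\nu$, and $\nu\to(\nu)_0^{c_j(\nu)}$ for $1\leq j<z(\nu)$. A move
increases the weight in the dominance order. We say that two weights are {\em linked}
if one is obtained from the other by a move, regular or not.

Delete the core symbols from the diagram of $\lambda$, close the gaps, and let
$\|\lambda\|$ be the sum of the positions of the symbols $\times$. For a move
$\nu\to\lambda$ one has
\begin{equation}\label{norm}
\begin{array}{lll}
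z(\lambda)=z(\nu), & \|\lambda\|\equiv\|\nu\|+1 & \text{in type (I)},\\
z(\lambda)=z(\nu)-2, & \|\lambda\|\equiv\|\nu\|+j & \text{in type (II)}.
\end{array}
\end{equation}

\subsection{Swaps and contractions}\label{small}
Suppose that $i>0$ and that exactly one of the positions $i,i+1$ carries a core
symbol. The {\em swap} $\sigma_i$ interchanges the symbols at these positions.

We call $\lambda$, or $\wt\lambda$, {\em $i$-free} if there are no core symbols at the
positions $i,i+1$ (at the position $1$ if $i=0$).
\begin{itemize}
\item For $i>0$ we say that $\lambda$ has an {\em $i$-arch} if it has $\cx\co$ at the
positions $i,i+1$. Replacing $\cx\co$ by $\gt\lt$ gives a weight $\lambda'$, and
replacing it by $\lt\gt$ gives a weight $\lambda''$.
\item We say that $\lambda$ has a {\em $0$-arch} if a half-arch ends at the position
$1$. Replacing a zero coordinate by $-1$ gives $\lambda'$, and replacing it by $1$
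gives $\lambda''$.
\end{itemize}
In both cases $\wt\lambda'=\wt\lambda-\beta_i$ and $\wt\lambda''=\wt\lambda+\beta_i$.
For an $i$-free $\gamma$, each weight with $\wt=\gamma-\beta_i$ is $\lambda'$ for a
unique $\lambda$, and similarly for $\gamma+\beta_i$ and $\lambda''$. We call
$\lambda\mapsto\lambda'$ the {\em contraction} of the $i$-arch.

A pair $\lambda\neq\nu$ with $\wt\lambda=\wt\nu$ is {\em reduced} if all core symbols
lie to the right of all arches and half-arches of both weights, and the two weights
have no common $i$-arch for any $i\geq0$. Any pair $\lambda\neq\nu$ with
$\wt\lambda=\wt\nu$ can be made reduced: push the core symbols to the right by swaps,
contract a common $i$-arch if there is one, and repeat. The process stops because each
contraction creates new core symbols.

\begin{lem}\label{comb}
\begin{enumerate}
\item Swaps and contractions of a common $i$-arch do not affect whether
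$\nu\to\lambda$ is a move, its type, or its regularity. Apart from the contraction of
a $0$-arch, they preserve the index $j$ of a move of type (II).
\item Let $\nu\to\lambda$ be a move and let the pair be reduced. In type (I) one has
$\lambda=(\nu)_i^{i+1}$ for some $i>0$, and $i=1$ if the move is exceptional.
In type (II) one has $\lambda=(\nu)_0^1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For swaps this is clear. A contraction with $i>0$ removes one arch with nothing
under it, and keeps the other arches, $z$ and all $c_j$. A move between two weights
with an $i$-arch does not involve the positions $i,i+1$. The contraction with $i=0$
keeps the arches and removes a half-arch with nothing under it, so that
$z(\nu')=z(\nu)-1$ and $c_j(\nu')=c_{j+1}(\nu)$. A move of type (II) between two
weights with a $0$-arch has $j\geq2$. The claim follows.

(ii) An arch of $\nu$ with no arch under it is an $i$-arch. Unless the move is made
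along it, it is also an $i$-arch of $\lambda$, which is excluded. So in type (I) there
is no arch under $(a,b)$, that is, $b=a+1$. If the move is exceptional, then $(a,b)$
is the only arch of $\nu$ and $z(\nu)>0$; now $a>1$ would give a common $0$-arch.
In type (II) the weight $\nu$ has no arches, so $c_j=j$; now $j>1$ would give a common
$0$-arch, since $z(\lambda)\geq j-1$.
\end{proof}

\subsection{The weight $\mu^\flat$}\label{flat}
Let $\mu$ be $i$-free and have no $i$-arch. We define a weight $\mu^\flat$ with an
$i$-arch as follows. In (a)--(d) we take $i>0$ and list the symbols of $\mu$ at the
positions $i,i+1$.
\begin{itemize}
\item[(a)] For $\co\cx$, define $\mu^\flat$ by $\mu=(\mu^\flat)_i^{i+1}$.
\item[(b)] For $\cx\cx$, put $\mu^\flat:=(\mu)_{i+1}^b$, where $(i+1,b)$ is an arch
of $\mu$.
\item[(c)] For $\co\co$ with an arch $(a,i)$, put $\mu^\flat:=(\mu)_a^i$.
\item[(d)] For $\co\co$ with $i=c_j(\mu)$ and $j<z(\mu)$, put $\mu^\flat:=(\mu)_0^i$.
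\item[(e)] If $i=0$ and $\mu$ has $\times$ at the position $1$, define $\mu^\flat$ by
$\mu=(\mu^\flat)_0^1$.
\end{itemize}
In the remaining cases $\mu^\flat$ is not defined. Observe that $\mu$ and $\mu^\flat$
are linked, by a move of type (I) in (a)--(c) and of type (II) in (d), (e).

\section{Multiplicities $[F_iL(\eta):L(\mu)]$}\label{smult}

\subsection{Characters}
For $\mu\in\Lambda$ put $\ell_\mu:=\ch L(\mu)/\dim C_\mu$, and let
$$p_\mu:=\sum_{w\in S_m/S_\mu}w\Bigl(x^\mu\prod_{\mu_j>\mu_k}
\frac{x_j+x_k}{x_j-x_k}\Bigr)$$
be Schur's $P$-function; here $S_\mu$ is the stabilizer of $\mu$. Set
$\kappa_j(\mu):=1$ if $j<z(\mu)$ and $j\equiv z(\mu)-1$, and $\kappa_j(\mu):=0$
otherwise.

Let $\cM(\lambda)$ be the set of weights obtained from $\lambda$ by moving the symbols
$\times$ along any subset of its arches and adding symbols $\times$, each in place of
two zero coordinates, at any subset of $\{c_j(\lambda)\mid\kappa_j(\lambda)=1\}$.
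The Main Theorem of~\cite{Br} states that the Euler character
$\dim C_\mu\cdot p_\mu$ equals $\sum2^{(z(\lambda)-z(\mu))/2}\ch L(\lambda)$, the sum
being over all $\lambda$ with $\mu\in\cM(\lambda)$. Equivalently,
\begin{equation}\label{brundan}
p_\mu=\sum_{\lambda:\ \mu\in\cM(\lambda)}\ell_\lambda.
\end{equation}
In particular, the $p_\mu$ and the $\ell_\mu$ are two bases of the same space.

One has $\ch V=2\be$ for $\be:=x_1+\ldots+x_m$. The function $p_\mu$ is the
Hall--Littlewood polynomial at $t=-1$, up to a power of $x_1\cdots x_m$. By the Pieri
rule (\cite{Mac}, III (3.2)), the coefficient of $p_\mu$ in $\be p_\eta$, for a weakly
decreasing $\mu=\eta+\eps_r$, is $1+t+\ldots+t^{k-1}$, where $k$ is the multiplicity of
$\mu_r$ in $\mu$. For $t=-1$ and $\eta\in\Lambda$ this reads
\begin{equation}\label{pieri}
\be\,p_\eta=\sum_{\mu=\eta+\eps_r\in\Lambda}p_\mu,\quad
\text{omitting the term with $\mu_r=0$ if $z(\mu)$ is even.}
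\end{equation}

\subsection{Dual bases}
Let $p_\mu^*$ and $u_\mu$ be the functionals dual to the bases $p_\mu$ and $\ell_\mu$.
When $\wt\mu$ is fixed, $\mu$ is determined by the positions $a$ of its symbols
$\times$, and we write $p_\mu^*$ as the monomial $\prod_at_a$. Then~(\ref{brundan})
becomes
\begin{equation}\label{umu}
u_\mu=\prod_{\text{arches }(a,b)}(t_a+t_b)\ \prod_{j\geq1}
\bigl(1+\kappa_j(\mu)\,t_{c_j(\mu)}\bigr).
\end{equation}
Let $\phi_i$ be the component of the transpose of the multiplication by $\be$ which
lowers $\wt$ by $\beta_i$. Then
\begin{equation}\label{mult}
[F_iL(\eta):L(\mu)]=2\,\frac{\dim C_\eta}{\dim C_\mu}\cdot
\bigl(\text{coefficient of $u_\eta$ in }\phi_iu_\mu\bigr).
\end{equation}

\begin{lem}\label{phi}
\begin{enumerate}
\item If $\sigma_i\mu$ is defined and $\wt\sigma_i\mu=\wt\mu-\beta_i$, then
$\phi_iu_\mu=u_{\sigma_i\mu}$.
\item Let $\mu$ have an $i$-arch. Then $\phi_iu_{\mu''}=u_\mu$. Moreover,
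$\phi_iu_\mu=2u_{\mu'}$ for $i>0$, and $\phi_0u_\mu=u_{\mu'}$ for $i=0$.
\item Let $\mu$ be $i$-free with no $i$-arch. Then $\phi_iu_\mu=u_{(\mu^\flat)'}$ if
$\mu^\flat$ is defined, and $\phi_iu_\mu=0$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
We read off the action of $\phi_i$ on monomials from~(\ref{pieri}) and apply it
to~(\ref{umu}). In (i) it only interchanges $t_i$ and $t_{i+1}$.

Let $i>0$. On the weights with $\lt\gt$ at the positions $i,i+1$, the map $\phi_i$ is
the multiplication by $t_i+t_{i+1}$. This gives $\phi_iu_{\mu''}=u_\mu$. On the
$i$-free weights $\phi_i$ is linear over the other variables and acts by
$$1\mapsto0,\qquad t_i\mapsto1,\qquad t_{i+1}\mapsto1,\qquad t_it_{i+1}\mapsto0.$$
So only the factors of $u_\mu$ attached to the positions $i,i+1$ are affected.
For an $i$-arch the factor is $t_i+t_{i+1}\mapsto2$. The other possibilities are
$$\begin{array}{lrcl}
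\text{(a)} & (t_a+t_i)(t_{i+1}+t_b)&\mapsto& t_a+t_b,\\
 & (1+\kappa_jt_i)(t_{i+1}+t_b)&\mapsto&1+\kappa_jt_b;\\
\text{(b)} & (t_i+t_{b'})(t_{i+1}+t_b)&\mapsto& t_b+t_{b'};\\
\text{(c)} & (t_a+t_i)(t_{a'}+t_{i+1})&\mapsto& t_{a'}+t_a,\\
 & (t_a+t_i)(1+\kappa_jt_{i+1})&\mapsto&1+\kappa_jt_a;\\
\text{(d)} & (1+\kappa_jt_i)(1+\kappa_{j+1}t_{i+1})&\mapsto&\kappa_j+\kappa_{j+1}.
\end{array}$$
In (a)--(c) the right-hand side is the factor of $u_{(\mu^\flat)'}$ attached to its new
arch or to its new position $c_j$, and the other factors agree. In (d) the number
$\kappa_j+\kappa_{j+1}$ is $1$ for $j<z(\mu)$ and $0$ otherwise. For $j<z(\mu)$ the
passage to $\mu^\flat$ lowers $z$ by two and removes $c_j,c_{j+1}$. This keeps the
values of $\kappa$ at the other positions.

Now let $i=0$. Let $\bar z\in\{0,1\}$ be the parity of $z(\mu)$ for the $0$-free
weights $\mu$ under consideration. On the weights with $>$ at the position $1$, the
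map $\phi_0$ is the multiplication by $1+(1-\bar z)t_1$. If $\mu$ has a $0$-arch, then
$\kappa_1(\mu)=1-\bar z$ and $\kappa_{j+1}(\mu)=\kappa_j(\mu'')=\kappa_j(\mu')$. Hence
$\phi_0u_{\mu''}=u_\mu$.

On the $0$-free weights $\phi_0$ acts by $1\mapsto\bar z$, $t_1\mapsto1$. For a
$0$-arch we get $1+(1-\bar z)t_1\mapsto1$. In the case (e) we get
$t_1+t_b\mapsto1+\bar zt_b$. The weight $(\mu^\flat)'$ has $z(\mu)+1$ zero coordinates,
$c_1=b$ and $\kappa_1=\bar z$, and its other factors are those of $u_\mu$, as required.
In the remaining case $\mu$ has $\circ$ at the position $1$ and $z(\mu)=0$, so the
image is zero.
\end{proof}

\begin{prop}\label{simple}
\begin{enumerate}
\item Let the swap $\sigma_i$ be defined for $\mu$, and let $G\in\{E_i,F_i\}$ be the
functor mapping $\cF_{\wt\mu}$ to $\cF_{\wt\sigma_i\mu}$. Then $GL(\mu)$ is a semisimple
$L(\sigma_i\mu)$-isotypical module of length two.
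\item Let $\mu$ be $i$-free. If $\mu$ has no $i$-arch, then $E_iL(\mu)=F_iL(\mu)=0$.
Otherwise $E_iL(\mu)$ and $F_iL(\mu)$ are semisimple and isotypical, with the highest
weights $\mu'$ and $\mu''$. Each has length $2\dim C_\mu/\dim C_{\mu'}$.
\end{enumerate}
\end{prop}
\begin{proof}
The duality $*$ interchanges $E_i$ with $F_i$ and $>$ with $<$, so it suffices to
treat $F_i$. The composition factors are given by~(\ref{mult}) and Lemma~\ref{phi}.
If $F_iL(\mu)\neq0$, it is isotypical with a highest weight $\mu+\eps_r$ whose $r$th
coordinate is not zero. By Lemma~\ref{sing}, its highest weight space embeds in
$C_\mu\otimes V_{\eps_r}$. Now Lemma~\ref{ss} gives semisimplicity.
\end{proof}

\section{The computation of $\ext(\lambda;\nu)$}\label{sext}

\subsection{The module $F_iL(\lambda')$}\label{heart}
Let $\lambda$ have an $i$-arch. Set
$$X:=F_iL(\lambda'),\qquad S:=\Soc X,\qquad R:=\Rad X.$$
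Put $k:=1$ if $i=0$ and $d(\lambda)=2$, and $k:=2$ otherwise.

\begin{prop}\label{structure}
The modules $S$ and $X/R$ are $L(\lambda)$-isotypical of length $k$, and
$$yX=S\subset R=\Ker y.$$
The composition factors of $R/S$ are the $L(\mu)$ with $\mu^\flat=\lambda$. They have
multiplicity $2k$ in the case (d) and $k$ in the other cases.
\end{prop}
\begin{proof}
By adjunction and Proposition~\ref{simple} (ii), both $\uHom(L(\mu),X)$ and
$\uHom(X,L(\mu))$ vanish for $\mu\neq\lambda$. For $\mu=\lambda$ they have dimension
$k'd(\lambda')$, where $k':=2\dim C_\lambda/\dim C_{\lambda'}$. There are three cases:
\begin{itemize}
\item if $i>0$, then $k'=2$ and $d(\lambda')=d(\lambda)$;
\item if $i=0$ and $d(\lambda)=1$, then $k'=1$ and $d(\lambda')=2$;
\item if $i=0$ and $d(\lambda)=2$, then $k'=2$ and $d(\lambda')=1$.
\end{itemize}
In each of them
\begin{equation}\label{kd}
k'd(\lambda')=k\,d(\lambda),
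\end{equation}
which gives the first claim. By~(\ref{mult}) and Lemma~\ref{phi}, one has
$[X:L(\lambda)]=2k$, and the other composition factors of $X$ are as stated.

Corollary~\ref{ysoc} gives $yS=0$, so $[yX:L(\lambda)]\leq k$. Lemma~\ref{yimage},
which applies by Proposition~\ref{simple} (ii), gives $S\subset yX$. Thus $yX/S$ is a
quotient of $X$ without composition factors $L(\lambda)$, and so it is zero.
Now $X/\Ker y$ is semisimple of length $k$, whence $\Ker y=R$.
\end{proof}

\subsubsection{}\label{Xplus}
We choose a direct summand $X^+$ of $X$ with a simple socle and a simple cosocle.
If $k=1$, take $X^+:=X$. If $i>0$, take $X^+:=F_i^+L(\lambda')$. In the remaining case
$L(\lambda')$ has an odd automorphism $J$ with $J^2=-1$. The even endomorphism
$(J\otimes1)P$ of $X$ has square $-1$ and anticommutes with $P$, and we take one of its
two eigenspaces. For $k=2$ we thus have $X\cong X^+\oplus\Pi X^+$. Put
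$$Y_i(\lambda):=\Rad X^+/\Soc X^+.$$
Its composition factors are the $L(\mu)$ with $\mu^\flat=\lambda$; they have
multiplicity two in the case (d) and one otherwise. Since $X^\#\cong X$ up to $\Pi$,
the Krull--Schmidt theorem gives $Y_i(\lambda)^\#\cong Y_i(\lambda)$ up to $\Pi$.

\begin{cor}\label{noarch}
Let $\lambda$ have an $i$-arch. Let $L$ be a simple module whose highest weight $\mu$
has no $i$-arch, with $\wt\mu=\wt\lambda$. Then
$$\Ext^1(L,\Soc X^+)\cong\Hom(L,Y_i(\lambda)),\qquad
\ext(\mu;\lambda)=[\Soc Y_i(\lambda):L(\mu)].$$
In particular, $\ext(\mu;\lambda)\neq0$ implies $\mu^\flat=\lambda$.
\end{cor}
\begin{proof}
One has $E_iL=0$, so $\uHom(L,X)=\uExt^1(L,X)=0$. Apply $\Hom(L,-)$ to the sequence
$0\to\Soc X^+\to X^+\to X^+/\Soc X^+\to0$.
\end{proof}

\subsection{Invariance under swaps and contractions}
Adjunction and Proposition~\ref{simple} (i) give
$\ext(\nu;\lambda)=\ext(\sigma_i\nu;\sigma_i\lambda)$ for each swap. The next
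proposition is the analogous statement for contractions.

\begin{prop}\label{contract}
Let $\lambda\neq\nu$ both have an $i$-arch, with $\wt\lambda=\wt\nu$. Then the map
$$\iota:\uExt^1(L(\nu),S)\to\uExt^1(L(\nu),X)$$
induced by $S\subset X$ is bijective, and $\ext(\nu;\lambda)=\ext(\nu';\lambda')$.
\end{prop}
\begin{proof}
Write $L:=L(\nu)$. By Proposition~\ref{structure}, $[X:L]=0$, so $\iota$ is injective.

We claim that $y$ acts by zero on $\uExt^1(L,X)$. The adjunction isomorphism
\begin{equation}\label{adj}
\uExt^1(E_iL,L(\lambda'))\ \cong\ \uExt^1(L,X)
\end{equation}
sends $\zeta$ to $F_i(\zeta)\circ\alpha$, where $\alpha:L\to F_iE_iL$ is the unit.
The module $E_iL$ is semisimple, so $y\alpha=0$ by Corollary~\ref{ysoc}. By naturality,
$y\circ F_i(\zeta)\circ\alpha=\pm F_i(\zeta)\circ y\alpha=0$, as claimed.

The map $y$ factors as $X\twoheadrightarrow S\subset X$, and the first arrow has kernel
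$R$. Since $\iota$ is injective, the first arrow induces zero on $\uExt^1(L,-)$.
Therefore $\uExt^1(L,R)\to\uExt^1(L,X)$ is onto.

Each composition factor $L(\mu)$ of $R/S$ satisfies $\mu^\flat=\lambda\neq\nu$.
Corollary~\ref{noarch}, applied to $\nu$, gives $\ext(\mu;\nu)=0$. By symmetry of
$\ext$ we get $\uExt^1(L,R/S)=0$. So $\uExt^1(L,S)\to\uExt^1(L,R)$ is onto as well,
and $\iota$ is bijective.

The module $E_iL$ has length $k'$. Comparing dimensions in~(\ref{adj}), we obtain
$k\,d(\lambda)\ext(\nu;\lambda)=k'd(\lambda')\ext(\nu';\lambda')$.
It remains to use~(\ref{kd}).
\end{proof}

\subsection{Proof of Theorem A}
We may assume that $\wt\lambda=\wt\nu$. By Lemma~\ref{comb} (i) and the invariance just
proved, in each step below we may also assume that the pair is reduced.

\subsubsection{Weights which are not linked}\label{unlinked}
Since $\lambda\neq\nu$, the weight $\lambda$ has an arch or a half-arch. As the pair is
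reduced, $\lambda$ has an $i$-arch for some $i\geq0$, and $\nu$ has no $i$-arch. If
$\ext(\nu;\lambda)\neq0$, then $\nu^\flat=\lambda$ by Corollary~\ref{noarch}, so the
weights are linked. Hence $\ext$ vanishes on every pair of distinct weights which are
not linked.

It remains to consider a move $\nu\to\lambda$. We use Lemma~\ref{comb} (ii).

\subsubsection{Type (II)}
Here $\lambda=(\nu)_0^1$ and $\nu$ has a $0$-arch. By (e), the module $Y_0(\nu)$ is
simple of highest weight $\lambda$. Corollary~\ref{noarch} gives $\ext(\lambda;\nu)=1$.

\subsubsection{Exceptional moves}
Here $\lambda=(\nu)_1^2$ and $z(\lambda)=z(\nu)>0$. So $\lambda$ has a $0$-arch and
$\nu$ does not. By (e), $z(\nu^\flat)=z(\nu)+2$, so $\nu^\flat\neq\lambda$. Hence
$\ext(\nu;\lambda)=0$.

\subsubsection{Regular moves of type (I)}
Here $\lambda=(\nu)_i^{i+1}$. By (a), $L(\lambda)$ occurs exactly once in
$Y:=Y_i(\nu)$. We show that $\lambda$ is not linked with the highest weight $\mu$ of any
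other composition factor of $Y$.

In the cases (b) and (c) one has $z(\mu)=z(\lambda)$ and
$\|\mu\|\equiv\|\nu\|+1\equiv\|\lambda\|$, so $\mu$ and $\lambda$ are not linked
by~(\ref{norm}).

In the case (d) one has $\nu=(\mu)_0^i$ and $\lambda=(\mu)_0^{i+1}$, where $i=c_j(\mu)$
and $i+1=c_{j+1}(\mu)$. In particular, the arch $(i,i+1)$ of $\nu$ lies under no arch.
If $\mu$ and $\lambda$ are linked, then $j+1<z(\mu)$, that is, $j\leq z(\nu)$. Then
$(i,i+1)$ lies under the half-arch of $\nu$ ending at $c_j(\nu)=c_{j+2}(\mu)$. This
contradicts the regularity of the move.

Let $N$ be a minimal submodule of $Y$ with $[N:L(\lambda)]\neq0$. Its cosocle is simple
of highest weight $\lambda$. By~\ref{unlinked}, this cosocle has no non-split extensions
with the composition factors of $\Rad N$. Hence $\Rad N=0$ and $N\subset\Soc Y$.
Corollary~\ref{noarch} gives $\ext(\lambda;\nu)=1$. \qed

\subsection{Odd cycles}\label{pentagon}
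As in~\cite{G}, the atypicality of $\lambda$ is the number of symbols $\times$ at
positive positions plus $\lfloor z(\lambda)/2\rfloor$.

\begin{cor}
If the weights of $\cF_\gamma$ have atypicality at least two, then the $\ext$-graph of
$\cF_\gamma$ is not bipartite.
\end{cor}
\begin{proof}
Let $\nu$ be the weight with $\wt\nu=\gamma$ which has no symbols $\times$, and put
$c_j:=c_j(\nu)$. Then $z(\nu)\geq4$. Label weights by the positions of their symbols
$\times$. The moves
$$\emptyset\to\{c_1\}\to\{c_1,c_3\},\qquad
\emptyset\to\{c_2\}\to\{c_1,c_2\}\to\{c_1,c_3\}$$
are regular: the first four are of type (II), and the last one is along the arch
$(c_2,c_3)$, which lies under $(c_1,c_4)$. They form a cycle of length five.
\end{proof}

\section{The gradings and the $\Ext^1$-graph}\label{spar}
In this section all weights have an even number of non-zero coordinates.

\subsection{The choice of gradings}\label{grading}
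Let $n_+$ and $n_-$ be the numbers of positive and negative coordinates of $\lambda$,
and let $\lambda_-$ be the sum of the negative coordinates. Let $T_\lambda$ be the
product of the $H_r$ with $\lambda_r\neq0$, in increasing order of $r$. Denote by $\bp$
the operator equal to $1$ on even vectors and to $-1$ on odd vectors.

On a simple $\fh$-module $C$ of weight $\lambda$ the operator $T_\lambda\bp$ commutes
with $\fh$, so it is a scalar $\tau(C)$. One has $\tau(\Pi C)=-\tau(C)$ and
$$\tau(C)^2=(-1)^{(n_+-n_-)/2}\prod_{\lambda_r\neq0}|\lambda_r|.$$
We call $C$ {\em positive} if
$$(-1)^{\lambda_-}\,(\sqrt{-1})^{(n_--n_+)/2}\,\tau(C)>0.$$
Exactly one of $C,\Pi C$ is positive. Let $L^+(\lambda)$ be the simple module with the
positive highest weight space, and put
$$L(\lambda):=\Pi^{\|\lambda\|}L^+(\lambda).$$
For $\wt\lambda=0$ one has $\lambda_-=-\|\lambda\|$, so this choice simply means that
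$T_\lambda$ acts on the even part of $L(\lambda)_\lambda$ by a positive number.

If $\lambda\neq\nu$ and $\ext(\lambda;\nu)=1$, define
$\pari(\lambda;\nu)\in\mathbb Z_2$ by the condition
$$\Ext^1\bigl(L^+(\lambda),\Pi^{\pari(\lambda;\nu)}L^+(\nu)\bigr)\neq0.$$
The antipode fixes $T_\lambda$, and the automorphism in~\ref{duality} multiplies each
$H_r$ by $\sqrt{-1}$. Hence $L(\lambda)^\#\cong\Pi^{(m-z(\lambda))/2}L(\lambda)$
(cf.~\cite{Fr}), and
\begin{equation}\label{reverse}
\pari(\nu;\lambda)\equiv\pari(\lambda;\nu)+\tfrac12\bigl(z(\nu)-z(\lambda)\bigr).
\end{equation}

\begin{lem}\label{positive}
For $i>0$, each simple $\fh$-module of singular vectors in $F_i^+L^+(\eta)$ is positive.
\end{lem}
\begin{proof}
Let $C$ be such a module and let $\mu=\eta+\eps_r$ be its weight. Use Lemma~\ref{sing}
and put $b:=\sqrt{i(i+1)}$. The operator $(aB-A)P$ has square $b^2$, so $C$ embeds in
its $b$-eigenspace in $C_\eta\otimes V_{\eps_r}$. One has $BP=1\otimes\bp$ and
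$(A+B)(aB-A)=(a+1)AB$. Thus on this eigenspace $H_r$ acts as
$$A+B=\frac{a+1}{b}\,H_r\otimes\bp.$$
Each $H_j$ with $j\neq r$ acts as $H_j\otimes1$. Therefore
$\tau(C)=\frac{a+1}{b}\,\tau(L^+(\eta)_\eta)$. The numbers $n_\pm$ are the same for
$\mu$ and $\eta$. If $a=i$, then $a+1>0$ and $\mu_-=\eta_-$. If $a=-i-1$, then $a+1<0$
and $\mu_-=\eta_-+1$. In both cases $C$ is positive.
\end{proof}

\begin{cor}\label{parinv}
The value $\pari(\nu;\lambda)$ is preserved by swaps and by the contraction of a common
$i$-arch with $i>0$.
\end{cor}
\begin{proof}
Each swap or its inverse raises $\wt$ by $\beta_i$. For such a swap, write $\mu'$ for
the preimage of $\mu$. For both swaps and contractions, Lemma~\ref{positive} gives
$\Soc F_i^+L^+(\mu')\cong L^+(\mu)$. The left adjoint $E$ of $F_i^+$ is a direct summand
of $E_i$. So $E$ is exact and $EL^+(\nu)$ is semisimple, and adjunction gives
$EL^+(\nu)\cong L^+(\nu')$. For $q\in\mathbb Z_2$ we obtain
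\begin{align*}
\Ext^1(L^+(\nu'),\Pi^qL^+(\lambda'))&\cong\Ext^1(L^+(\nu),\Pi^qF_i^+L^+(\lambda'))\\
&\cong\Ext^1(L^+(\nu),\Pi^qL^+(\lambda)).
\end{align*}
The second isomorphism follows from Proposition~\ref{simple} (i) for a swap, and from
Proposition~\ref{contract} for a contraction.
\end{proof}

\subsection{Proof of Theorem B}
Let $\nu\to\lambda$ be a regular move. We shall prove that
\begin{equation}\label{parvalue}
\pari(\lambda;\nu)\equiv\begin{cases}0&\text{in type (I)},\\
j-1&\text{in type (II), for }\lambda=(\nu)_0^{c_j}.\end{cases}
\end{equation}
Combined with~(\ref{norm}), (\ref{reverse}), Theorem A and~\ref{self}, this gives
Theorem B. Below we form $X^+$ and $Y_i$ starting from the modules $L^+$.

\subsubsection{Type (I)}
By Corollary~\ref{parinv} we may contract all arches under $(a,b)$ and push the core
symbols away. So assume that $\lambda=(\nu)_i^{i+1}$. The module $F_i^+L^+(\nu')$ has
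the socle $L^+(\nu)$. By (b)--(d), its composition factors other than $L(\lambda)$ have
highest weights at most $\nu$. Hence its $\lambda$-weight space is singular. By
Lemma~\ref{positive}, the composition factor with the highest weight $\lambda$ is
$L^+(\lambda)$. It lies in $\Soc Y_i(\nu)$, since $\ext(\lambda;\nu)=1$.
Corollary~\ref{noarch} gives $\pari(\lambda;\nu)\equiv0$.

\subsubsection{Type (II), $j=1$}
By Corollary~\ref{parinv} and Lemma~\ref{comb} (i), for any $j$ we may assume that $\nu$
has no symbols $\times$ and that $c_k(\nu)=k$ for all $k\leq z:=z(\nu)$. Put
$\lambda^j:=(\nu)_0^j$.

Let the zero coordinates of $\nu$ have the indices $r,r+1,\ldots,r'$. Then
$\lambda^1=\nu+\eps_r-\eps_{r'}$. Consider the Levi subalgebra $\fl=\fh'\times\fq_z$,
where $\fq_z$ corresponds to these indices and $\fh'\subset\fh$ to the others. Take a
non-split sequence
$$0\to L\to N\to L^+(\lambda^1)\to0,$$
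where $L$ is simple of highest weight $\nu$. The module $N$ is generated by
$N_{\lambda^1}$. Let $N'$ be the sum of the weight spaces of $N$ whose weights agree
with $\nu$ on $\fh'_{\bar0}$. Then $N'=\cU(\fl)N_{\lambda^1}$, and $N'$ is a non-split
extension of the simple $\fl$-module of highest weight $\lambda^1$ by $L_\nu$.

The algebra $\fh'$ acts on $N'$ through a non-degenerate Clifford algebra of even rank,
which is a matrix superalgebra. So $N'\cong C'\boxtimes N''$, where $C'$ is a simple
$\fh'$-module. Here $N''$ is a non-split extension of the simple $\fq_z$-module of
highest weight $\eps_r-\eps_{r'}$ by a one-dimensional module. The derived algebra
$\fsq_z$ of $\fq_z$ is such an extension, with the even submodule spanned by the
identity matrix. By Theorem A it is the only one up to $\Pi$. Changing the parity of
$C'$ if necessary, we may take $N''=\fsq_z$.

The highest weight space of $\fsq_z$ is spanned by $e_{rr'},f_{rr'}$, and
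$[H_r,[H_{r'},e_{rr'}]]=-e_{rr'}$. Since $T_{\lambda^1}=T_\nu H_rH_{r'}$, we get
$\tau(N_{\lambda^1})=-\tau(L_\nu)$. The weights $\lambda^1$ and $\nu$ have the same
$n_+-n_-$, and $\lambda^1_-=\nu_--1$. Hence $L_\nu$ is positive, that is,
$\pari(\lambda^1;\nu)\equiv0$.

\subsubsection{Type (II), the induction step}
Take $1\leq j\leq z-2$ and put $Y:=Y_j(\lambda^j)$. By~\ref{flat} and~\ref{Xplus}, the
composition factors of $Y$ have the following highest weights: $\nu$ (twice),
$\lambda^{j+1}$ (once) and, if $j>1$, $\lambda^{j-1}$ (once). By Lemma~\ref{positive},
the factor with the highest weight $\lambda^{j+1}$ is $L^+(\lambda^{j+1})$.

The moves $\lambda^{j-1}\to\lambda^j$ and $\lambda^j\to\lambda^{j+1}$ are exceptional,
because these weights have $z-2\geq j$ half-arches. By Theorem A and
Corollary~\ref{noarch},
$$\Soc Y\cong\Pi^qL^+(\nu),\qquad q:=\pari(\nu;\lambda^j).$$
By self-duality, the cosocle of $Y$ is also simple of highest weight $\nu$.

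Let $N$ be a submodule of $Y$ with the cosocle $L^+(\lambda^{j+1})$. Then
$\Soc Y\subset\Rad N$ and $N\subset\Rad Y$, so $\Soc Y$ is the only composition factor
of $N$ with the highest weight $\nu$. A simple quotient $L$ of $\Rad N$ satisfies
$\Ext^1(L^+(\lambda^{j+1}),L)\neq0$. Since $\lambda^{j+1}$ and $\lambda^{j-1}$ are not
linked, $L\cong\Soc Y$. Using~(\ref{reverse}) we obtain
$$\pari(\lambda^{j+1};\nu)\equiv q\equiv\pari(\lambda^j;\nu)+1.$$
This completes the proof of~(\ref{parvalue}). \qed

\section{Semisimplicity of $\DS_x(L)$}\label{sds}

\subsection{The functor $\DS_x$}
Let $x\in\fg_{\bar1}$ with $[x,x]$ semisimple. The tensor functor $\DS_x$ assigns to a
module $M$ the cohomology of $x$ on the kernel of $[x,x]$ in $M$. We use the following
results of~\cite{GSh} (3.1, Proposition 3.2, Corollary 3.3.2 and Theorem 1.4 (iii)).
\begin{itemize}
\item[(DS1)] After a conjugation, $x$ lies in the queer subalgebra corresponding to a
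subset $J\subset\{1,\ldots,m\}$, and $\fg_x=\DS_x(\fg)$ is the queer subalgebra
corresponding to the complement of $J$. For the corresponding decomposition
$V=V_J\oplus V'$ one has $\DS_x(V_J)=0$ and $\DS_x(V)=V'$.
\item[(DS2)] The functor $\DS_x$ maps $\cF_\gamma$ to the category $\cF_\gamma$ of
$\fg_x$-modules.
\item[(DS3)] If $L$ is simple and finite-dimensional, then each indecomposable summand
of $\DS_x(L)$ is isotypical.
\end{itemize}

\begin{lem}\label{dsomega}
The functor $\DS_x$ commutes with $E_i$ and $F_i$. It takes the operator $\Omega$ on
$F_iM$ to the operator $\Omega$ for $\fg_x$ on $F_i\DS_x(M)$.
\end{lem}
\begin{proof}
By (DS1), $\DS_x(M\otimes V)=\DS_x(M)\otimes V'$, and similarly for $V^*$. With (DS2)
this gives the first claim. The decomposition
$M\otimes V=(M\otimes V_J)\oplus(M\otimes V')$ is $x$-stable, and $\DS_x$ kills the
first summand. So $\DS_x(\Omega)$ is induced by the component
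$M\otimes V'\to M\otimes V'$ of $\Omega$. This component is the sum of the terms of
$\Omega$ with $j,k\notin J$, which is the tensor $\Omega$ for $\fg_x$.
\end{proof}

\subsection{Proof of Theorem C}
Suppose that $\DS_x(L)$ is not semisimple. By (DS3), it has a non-split isotypical
subquotient $M$ of length two. Let $\nu$ be the highest weight of $M$. By
Lemma~\ref{ss}, $z(\nu)>0$. Hence $\nu$ is integral, and so are the weights of $L$.
By (DS2), $L\in\cF_\gamma$ for $\gamma:=\wt\nu$. By~\ref{self}, we may assume that
$M\cong U\otimes L(\nu)$, where $U$ and $L(\nu)$ are taken for $\fg_x$.

Using swaps and contractions with $i>0$, remove all arches of $\nu$ and then push the
core symbols away from the position $1$. The number of zero coordinates does not
change, so the resulting weight has a $0$-arch. Let $G$ be the composition of the
corresponding translation functors; it is defined both for $\fg$ and for $\fg_x$.

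The hypotheses of Proposition~\ref{simple} (a swap is defined, or the weight is
$i$-free) depend only on $\wt$. So for both algebras the functors $G$ and $F_0G$ take
semisimple modules in $\cF_\gamma$ to semisimple modules. Moreover, $F_0GL(\nu)\neq0$.
By Corollary~\ref{ysoc}, the operator $\Omega$ vanishes on $F_0(GL)$ and on
$F_0(GL(\nu))$.

By Lemma~\ref{dsomega}, $\Omega$ vanishes on $F_0(G\DS_x(L))$. Since $F_0G$ is exact and
$\Omega$ is natural, $\Omega$ vanishes on $F_0(GM)$.

On the other hand, tensoring by $U$ preserves each category $\cF_{\gamma'}$, so it
commutes with the translation functors. Thus $F_0GM\cong U\otimes F_0GL(\nu)$. The
tensor $\Omega$ acts on $U\otimes V'$ as $-\xi\otimes1$. Therefore it acts on
$U\otimes F_0GL(\nu)$ as
$$1\otimes\Omega-\xi\otimes1=-\xi\otimes1\neq0.$$
This contradiction proves Theorem C. \qed

\end{document}
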